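\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,hyperref,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\W}{\mathbf{W}}
\newcommand*{\bi}{\mathbf{i}}
\newcommand*{\bj}{\mathbf{j}}
\newcommand*{\im}{\mathfrak{i}}
\newcommand*{\ev}{\mathrm{ev}}
\newcommand*{\mob}{\operatorname{mob}}
\newcommand*{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Edge-reflection positivity of weighted graphs and their limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G. Regts [Edge-reflection positivity and weighted graph homomorphisms, {\sl Journal of Combinatorial Theory, Series A} {\bf 129} (2015) 80--92] determined the finite weighted graphs whose homomorphism function is the partition function of a real edge-coloring model. We strengthen this theorem in two ways. First, for a complex weighted graph on $n$ vertices, it suffices to test positivity on fragments with at most $n$ open ends if $n$ is odd, and at most $n-1$ if $n$ is even. This is best possible for every $n$. Second, we extend the characterization to graphons, to all limits of real weighted graphs with bounded weights, and to models with random edge weights. There the condition is that a single involution makes all cumulant kernels positive semidefinite. For simple graphs we show that four open ends suffice and that three do not, and we give the explicit inequalities that Regts asked for.
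\end{abstract}

\section{Introduction}\label{sec:intro}
Vertex-coloring models and edge-coloring models give two families of graph parameters, both going back to de la Harpe and Jones \cite{HJ}. In the real case each family is governed by a positivity property. Freedman, Lov\'asz and Schrijver \cite{FLS} characterized the first by vertex-reflection positivity and a rank condition. Szegedy \cite{Sz} characterized the second by edge-reflection positivity and multiplicativity. He also showed that every vertex-coloring model can be simulated by a complex edge-coloring model, and asked when a real one will do \cite[Question 3.2]{Sz}. Regts \cite[Theorem 2]{R} answered this for models with finitely many colors, using geometric invariant theory.

That answer leaves two things open. Edge-reflection positivity is a condition on infinitely many matrices, one for each number of open ends. The theorem of \cite{R} does not say which of them fails, and explicit violated inequalities are asked for in \cite[Section 3.2]{R}. Moreover, the theorem does not apply to graphons or to other limits of weighted graphs. For those, Szegedy \cite[Section 3.1]{Sz} observed that positive semidefinite kernels of finite rank give real models, but we know of no characterization. Later work on complex edge-coloring models treats other questions, such as when two models have the same partition function \cite{CY} and which parameters have exponentially bounded connection rank \cite{Wh}.

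In this paper we settle both points. We find the exact number of open ends that is needed for $n$ colors, and we characterize edge-reflection positivity for bounded real models on an arbitrary standard probability space. We also show that with infinitely many colors the criterion becomes false if one allows negative vertex weights, complex edge weights or unbounded kernels.

Section \ref{sec:prelim} contains the definitions and the main results (Theorems \ref{thm:finite}, \ref{thm:general} and \ref{thm:limits}). In Section \ref{sec:simple} we treat homomorphisms into simple graphs. Theorem \ref{thm:finite} is proved in Section \ref{sec:finite}, and the other two theorems in Section \ref{sec:infinite}.

\section{Partition functions, fragments and reflections}\label{sec:prelim}
Graphs are finite and may have multiple edges, but no loops. We write $[n]=\{1,\ldots,n\}$ and $\im=\sqrt{-1}$. On $\C^k$ and its tensor powers, $(u,v)=u^Tv$ is the bilinear form and $\la u,v\ra=u^*v$ the Hermitian one. For a matrix or operator $B$ we put $|B|=(B^*B)^{1/2}$, so $|B|_{ij}$ is an entry of this square root. Positive semidefinite matrices and kernels are understood to be Hermitian.

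A \emph{$k$-color edge-coloring model} is a complex-valued function $h$ on the finite multisets of elements of $[k]$. Its partition function is
\[
p_h(G)=\sum_{\phi:E(G)\to[k]}\ \prod_{v\in V(G)}h\big(\phi(\delta(v))\big),
\]
where $\delta(v)$ is the set of edges at $v$ and $\phi(\delta(v))$ is the multiset of their colors. The model is \emph{real} if $h$ is. We may view $h$ as a sequence of symmetric tensors $h_0,h_1,\ldots$, one for each degree. Following Regts and Schrijver \cite{RS}, we also allow a countable set $I$ of colors, with $h_r\in\ell^2(I^r)$. The sum then converges absolutely \cite{RS}, and we speak of a \emph{Hilbert} edge-coloring model.

An \emph{$l$-fragment} is a graph $F$ together with $l$ numbered half edges, attached to vertices $v_1,\ldots,v_l$ that need not be distinct. Their free ends are the \emph{open ends}. The graph $F*H$ is obtained from two $l$-fragments by joining half edges with the same number. For a graph parameter $p$, let $M_{p,l}$ be the matrix with entries $p(F*H)$. We call $p$ \emph{edge-reflection positive} if $M_{p,l}$ is positive semidefinite for all $l\geq0$. These matrices are submatrices of the ones in \cite{Sz,R}, where circles and edges with two open ends are allowed as well; we omit those because a model with infinitely many colors has no value on the circle. If $h$ is real, then $M_{p_h,l}$ is a Gram matrix, so $p_h$ is edge-reflection positive \cite{Sz}.

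\subsection{Finitely many colors}
An \emph{$n$-color vertex-coloring model} is a pair $(a,B)$, with $a\in(\C\setminus\{0\})^n$ and $B\in\C^{n\times n}$ symmetric. It is \emph{real} if $a$ is positive and $B$ is real. For an $l$-fragment $F$ and $\bi\in[n]^l$ put
\[
Z_F(\bi)=\sum_{\substack{\phi:V(F)\to[n]\\ \phi(v_s)=i_s\ (s\in[l])}}\ \prod_{v\in V(F)}a_{\phi(v)}\prod_{uv\in E(F)}B_{\phi(u),\phi(v)}.
\]
For $l=0$ this is the partition function $p_{a,B}(F)$. The model is \emph{twin free} if the rows of $B$ are distinct. This can always be arranged by merging colors with equal rows and deleting colors of weight zero. If $B=U^TU$ and $U$ has columns $u_1,\ldots,u_n$, then $p_{a,B}=p_h$ for the model $h=\sum_ia_i\ev_{u_i}$, whose tensors are $h_r=\sum_i a_iu_i^{\otimes r}$ (see \cite{Sz} or \cite[Lemma 1]{R}).

A \emph{reflection} of $(a,B)$ is a permutation $\sigma$ of $[n]$ such that $a_{\sigma(i)}=\overline{a_i}$ for all $i$ and the matrix $(B_{\sigma(i),j})$ is positive semidefinite. Let $\ell(n)$ be the largest odd integer not exceeding $n$.

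\begin{theorem}\label{thm:finite}
Let $(a,B)$ be a twin-free $n$-color vertex-coloring model and let $p=p_{a,B}$. The following are equivalent:
\begin{enumerate}
\item[(i)] $p=p_h$ for some real edge-coloring model $h$,
\item[(ii)] $M_{p,l}$ is positive semidefinite for $l=0,\ldots,\ell(n)$,
\item[(iii)] $(a,B)$ has a reflection.
\end{enumerate}
For every $n\geq1$ there is a real twin-free $n$-color model for which $M_{p,l}$ is positive semidefinite for all $l<\ell(n)$, but not for $l=\ell(n)$.
\end{theorem}

The equivalence of (i) and (iii) is the main theorem of \cite{R} in different words (see Lemma \ref{lem:takagi}). What is new is that (ii) suffices, and that the bound is sharp. The model $h$ that we construct also gives the right values on graphs with loops.

\subsection{Infinitely many colors}
Let $(\Omega,\mu)$ be a standard Borel probability space. A \emph{kernel} is a bounded symmetric measurable function $\Omega^2\to\R$; we use the same letter for its integral operator on $L^2(\mu)$. All integrals are with respect to $\mu$. A \emph{kernel model} is a sequence $\W=(W_1,W_2,\ldots)$ of kernels, where $W_m$ is the weight of $m$ parallel edges. With $W_0=1$, its partition function is
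\begin{equation}\label{eq:pW}
p_\W(G)=\int_{\Omega^{V(G)}}\prod_{\{u,v\}}W_{m(u,v)}(x_u,x_v)\,dx,
\end{equation}
where $m(u,v)$ is the number of edges between the distinct vertices $u$ and $v$. For $W_m=W^m$ (pointwise power) this is the usual homomorphism density in $W$. Taking for $W_m(x,y)$ the $m$th moment of a random variable gives a model with random edge weights. We call $\W$ \emph{twin free} if the map $x\mapsto(W_m(x,\cdot))_{m\geq1}\in L^2(\mu)^{\N}$ is injective outside a null set. Again this can be arranged without changing $p_\W$ (see Section \ref{sec:spectral}).

Let $\Pi_m$ be the lattice of partitions of $[m]$, ordered by refinement. The \emph{cumulant kernels} $K_1,K_2,\ldots$ of $\W$ are defined recursively by
\begin{equation}\label{eq:cumulant}
W_m(x,y)=\sum_{\pi\in\Pi_m}\prod_{b\in\pi}K_{|b|}(x,y).
\end{equation}
So $K_1=W_1$ and $K_2=W_2-W_1^2$, and $W_m=W_1^m$ for all $m$ exactly when $K_m=0$ for all $m\geq2$. A \emph{reflection} of $\W$ is a measure-preserving involution $\sigma$ of $\Omega$, up to null sets, such that $(x,y)\mapsto K_m(\sigma x,y)$ is a positive semidefinite kernel for every $m$.

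\begin{theorem}\label{thm:general}
Let $\W$ be a twin-free kernel model. The following are equivalent:
\begin{enumerate}
\item[(i)] $p_\W$ is a pointwise limit of partition functions of real edge-coloring models,
\item[(ii)] $p_\W$ is edge-reflection positive,
\item[(iii)] $\W$ has a reflection.
\end{enumerate}
\end{theorem}

Say that $\W$ has \emph{weights in $[-d,d]$} if, for almost all $(x,y)$, the numbers $W_m(x,y)$ are the moments of a probability measure on $[-d,d]$. Lov\'asz and Szegedy \cite[Theorems 3.2 and 3.3]{LSm} proved that the partition functions of these models are exactly the pointwise limits of parameters $p_{a,B}$ with $(a,B)$ real, $\sum_ia_i=1$ and $|B_{ij}|\leq d$. They are also exactly the normalized, multiplicative, vertex-reflection positive parameters whose value on the $m$-fold edge is at most $d^m$ in absolute value. So the next theorem determines all parameters of this growth that are reflection positive in both senses.

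\begin{theorem}\label{thm:limits}
Let $\W$ be a twin-free kernel model with weights in $[-d,d]$. The following are equivalent:
\begin{enumerate}
\item[(i)] $p_\W=p_h$ for some real Hilbert edge-coloring model $h$,
\item[(ii)] $p_\W$ is edge-reflection positive,
\item[(iii)] $W_m=W_1^m$ almost everywhere for all $m$, and there is a measure-preserving involution $\sigma$ such that $W_1(\sigma x,y)$ is a positive semidefinite kernel.
\end{enumerate}
\end{theorem}

In particular, a twin-free graphon $W$ is edge-reflection positive if and only if $W(\sigma x,y)$ is positive semidefinite for some measure-preserving involution $\sigma$.

As an example, let $0<c<1$. The constant graphon $c$ is edge-reflection positive, as noted in \cite{R}. On graphs with multiple edges, however, the random graphs $\mathbf G(n,c)$ converge to the model with $W_m=c$ for all $m$, and by Theorem \ref{thm:limits} that limit is not edge-reflection positive. If the Bernoulli edge weights are replaced by Poisson weights of mean $c$, then $K_m=c$ for all $m$, and positivity holds by Theorem \ref{thm:general}.

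\begin{rem}
One might hope for a common generalization of Theorems \ref{thm:finite} and \ref{thm:general}, with a reflection for arbitrary weights on an arbitrary space. This is false. Each of the following twin-free models has the partition function of a real one-color edge-coloring model, but has no reflection.

(a) \emph{Negative vertex weights.} Take colors $(j,\pm)$ for $j\geq1$, with weights $\pm2^{-j}$. Let $B$ be the adjacency matrix of the tree in which $(j,+)$ is joined to $(j+1,+)$ and $(j+1,-)$. In a coloring of a nonempty graph, change the sign at the first vertex whose $j$ is maximal. This involution negates the weight of the coloring, so $p_{a,B}=p_h$ for $h=0$. A reflection would have to be the identity, but $B$ is not positive semidefinite.

(b) \emph{Complex edge weights.} As in Wolff's classical example, cover almost all of the unit disc by disjoint discs inside it, with centers $z_j$ and radii $r_j$. Arrange that $r_1>1/2$ and $z_1\notin\R$. Put $a_j=r_j^2$ and $B_{ij}=z_iz_j$. By the mean value property, $h_r=\sum_ja_jz_j^r$ is $1$ for $r=0$ and $0$ otherwise. A reflection would fix color $1$, but $B_{11}$ is not a nonnegative real number.

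(c) \emph{Unbounded kernels.} Let $W(x,y)=-xy$ on $\R$. Let $\mu$ be a nonsymmetric probability measure with finite moments, all odd ones being zero. By Stieltjes' example, a density proportional to $e^{-|x|^{1/4}}(1+\operatorname{sgn}(x)\sin|x|^{1/4})$ will do. Then $h_r=\int(\im x)^rd\mu$ is real. The only candidate for a reflection is $x\mapsto-x$, which does not preserve $\mu$.
\end{rem}

\section{Homomorphisms into simple graphs}\label{sec:simple}
Let $G$ be a simple graph with adjacency matrix $A$. By \cite[Corollary 5]{R}, $\hom(\cdot,G)$ is the partition function of a real edge-coloring model if and only if each component of $G$ is a single vertex or some $K_{r,r}$. Call such a graph \emph{balanced}. We now write down a violated inequality for every other graph.

For $\bj\in\{0,1,\ldots\}^4$, let $S_\bj$ be the $4$-fragment formed by four paths of lengths $j_1,\ldots,j_4$ that start at a common vertex, with half edge $s$ attached to the end of path $s$. Choose a real polynomial $q(\lambda)=\sum_jq_j\lambda^j$ such that $q(\lambda)=\operatorname{sgn}\lambda$ for all nonzero eigenvalues $\lambda$ of $A$, and define the formal linear combination
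\[
X=S_{\mathbf 0}-\sum_{\bj}q_{j_1}q_{j_2}q_{j_3}q_{j_4}S_\bj .
\]

\begin{theorem}\label{thm:four}
For every simple graph $G$,
\[
\hom(X*X,G)=4|E(G)|-2\sum_{x,y}\big(|A|_{xy}\big)^4\leq0,
\]
with equality if and only if $G$ is balanced. So $M_{\hom(\cdot,G),4}$ alone decides edge-reflection positivity. The triangular prism is not balanced, but its matrices $M_{\hom(\cdot,G),l}$ are positive semidefinite for all $l\leq3$.
\end{theorem}
\begin{proof}
We have $\hom(S_\bi*S_\bj,G)=\sum_{x,y}\prod_s(A^{i_s+j_s+1})_{xy}$. Since $Aq(A)=|A|$ and $Aq(A)^2=A$, it follows that $\hom(X*X,G)=-2D_4$, where
\[
D_l=\sum_{x,y}\big(|A|_{xy}\big)^l-\sum_{x,y}(A_{xy})^l .
\]
This is the stated formula. The idea of comparing these two sums comes from the proof of \cite[Theorem 4]{R}, where $l$ tends to infinity.

Let $U$ have rows $\sqrt\lambda\,v^T$, where $v$ runs over a real orthonormal system of eigenvectors for the nonzero eigenvalues $\lambda$ of $A$. Then $U^TU=A$ and $U^*U=|A|$. For $h_l=\sum_xu_x^{\otimes l}$ we get
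\[
D_l=\la h_l,h_l\ra-(h_l,h_l)=2\|\operatorname{Im}h_l\|^2\geq0 ,
\]
because $(h_l,h_l)$ is real. Moreover $D_2=0$, since $|A|^2=A^2$. As the entries of $A$ are $0$ or $1$,
\[
D_4=2D_3+\sum_{x,y}\big(|A|_{xy}\big)^2\big(1-|A|_{xy}\big)^2 .
\]
So if $D_4=0$, then the entries of $|A|$ are $0$ or $1$ as well, and $D_l=D_2=0$ for all $l\geq1$. Then $h$ is real and $G$ is balanced. Conversely, if $G$ is balanced then $\hom(X*X,G)\geq0$, and equality holds.

For the prism we use Lemma \ref{lem:J} below. The prism is twin free, and its nonzero eigenvalues are $3,1,-2,-2$. The matrix $J$ of that lemma is $-1$ on the plane $P$ belonging to $-2$, and $1$ on the other two coordinates. The automorphism of order three rotates $P$ and fixes those two coordinates. The automorphism that swaps the triangles along the matching acts as $-1$ on $P$. Split $(\C^4)^{\otimes l}$ according to which factors lie in $P$. For $l\leq 3$, $J$ acts nontrivially only on the summands with one or three such factors. The former contain no nonzero tensor fixed by the rotation, and $P^{\otimes3}$ contains none fixed by the swap. So $J$ fixes all invariant tensors of order at most $3$.
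\end{proof}

The combination $X$ depends on the spectrum of $G$. Some dependence on $G$ cannot be avoided: no finite list of inequalities detects all unbalanced graphs.

\begin{prop}
For every $N$ there is a simple graph $G$ containing a triangle such that, for all $l\leq N$, the submatrix of $M_{\hom(\cdot,G),l}$ indexed by the fragments with at most $N$ vertices is positive semidefinite.
\end{prop}
\begin{proof}
Suppressing parallel edges inside a fragment does not change its row, and a component without half edges only multiplies the row by a scalar. So it suffices to consider the finite set $\mathcal R_l$ of isomorphism types of simple $l$-fragments with at most $N$ vertices in which every component has a half edge.

First let $B$ be the $n\times n$ adjacency matrix of the disjoint union of all members of $\mathcal R_0,\ldots,\mathcal R_N$, and let $a_i=1/n$. Evaluating $Z_F$ at the attachment vertices of $H\in\mathcal R_l$ gives $n^{-|V(F)|}$ times the number of homomorphisms $F\to H$ that respect the half edges. The matrix of these numbers is nonsingular, by a standard argument of Lov\'asz (cf.\ \cite{L}): factoring a homomorphism through its image writes it as a product of two triangular matrices with positive diagonals. So the functions $Z_F$, $F\in\mathcal R_l$, are linearly independent for each $l\leq N$. This is a Zariski open condition on $B$. It therefore holds for some positive definite $B$ with positive entries, and then also for $\varepsilon B$, for every $\varepsilon>0$.

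Let $p$ be the partition function of the kernel model on $[n]$, with uniform measure, given by $W_m=\varepsilon B$ for all $m$. Since $K_m=\varepsilon B+O(\varepsilon^2)$, we can fix $\varepsilon$ so that $K_1,\ldots,K_N$ are positive definite and the entries of $\varepsilon B$ are less than $1$. Apply \eqref{eq:cumulant} to the edges between $F$ and $H$. For $F,H\in\mathcal R_l$ this gives
\[
p(F*H)=\sum_{\pi\in\Pi_l}\ \sum_{\bi,\bj\in[n]^\pi}Z_F^\pi(\bi)Z_H^\pi(\bj)\prod_{b\in\pi}K_{|b|}(i_b,j_b).
\]
Here $Z_F^\pi=0$ unless the half edges in each block of $\pi$ share a vertex of $F$, in which case it is the restriction of $Z_F$ (for $\varepsilon B$) to the tuples that are constant on blocks. Each $\pi$ contributes a positive semidefinite matrix, and the partition into singletons contributes a positive definite one.

Now sample a large random graph $G$ from the graphon $\varepsilon B$. Its homomorphism densities converge almost surely to $p$ \cite{LSl}, because they do not depend on edge multiplicities. So eventually $G$ contains a triangle, and its finitely many matrices of densities are positive definite. Passing from densities to homomorphism numbers is a diagonal congruence.
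\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}
We first put the model in a normal form, then express positivity of a single matrix $M_{p,l}$ in terms of invariant tensors, and finally bound the order of the tensors needed.

Let $k$ be the rank of $B$. By the Takagi factorization \cite[Section 4.4]{HoJ}, we can write $B=U^TU$ for a $k\times n$ matrix $U$ such that $UU^*$ is real and diagonal. The columns $u_1,\ldots,u_n$ are distinct and span $\C^k$. Since $UU^*$ is real, $B^*B=U^*\,\overline{UU^*}\,U=(U^*U)^2$. Hence
\begin{equation}\label{eq:gram}
(u_i,u_j)=B_{ij},\qquad\la u_i,u_j\ra=|B|_{ij}.
\end{equation}

\begin{lemma}\label{lem:takagi}
A permutation $\sigma$ is a reflection if and only if $a_{\sigma(i)}=\overline{a_i}$ and $u_{\sigma(i)}=\overline{u_i}$ for all $i$. In that case $\sum_ia_i\ev_{u_i}$ is real.
\end{lemma}
\begin{proof}
The matrix $H=(B_{\sigma(i),j})$ satisfies $H^*H=B^*B$. So it is positive semidefinite if and only if $H=|B|$. By \eqref{eq:gram} this says that $(u_{\sigma(i)},u_j)=(\overline{u_i},u_j)$ for all $i,j$, that is, $u_{\sigma(i)}=\overline{u_i}$. The last assertion is clear.
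\end{proof}

Thus (iii) implies (i), and we have already seen that (i) implies (ii). For the remaining implication we use the following result of Cai and Govorov \cite[Theorem 3.1]{CG}, which extends a theorem of Lov\'asz \cite{Lr} to complex weights.

\begin{quote}\itshape
Let $(a,B)$ and $(a',B')$ be twin-free $n$-color models, let $l\geq0$ and let $\bi,\bj\in[n]^l$. Suppose that $Z_F(\bi)/\prod_sa_{i_s}=Z'_F(\bj)/\prod_sa'_{j_s}$ for all simple $l$-fragments $F$ in which $v_1,\ldots,v_l$ are distinct and pairwise nonadjacent. Then some weight-preserving bijection from the colors of $(a,B)$ to those of $(a',B')$ maps $\bi$ to $\bj$.
\end{quote}

Suppose that $p$ is real valued, as it is when $M_{p,0}$ is positive semidefinite. Then $(\overline a,\overline B)$ has the same partition function as $(a,B)$. So there is a permutation $\tau$ with $a_{\tau(i)}=\overline{a_i}$ and $B_{\tau(i),\tau(j)}=\overline{B_{ij}}$, and hence also $|B|_{\tau(i),\tau(j)}=\overline{|B|_{ij}}$. By \eqref{eq:gram}, the families $(u_{\tau(i)})$ and $(\overline{u_i})$ have the same Gram matrices for both forms. A matrix that is unitary and complex orthogonal is real. So there is a real orthogonal matrix $J$ with
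\[
Ju_{\tau(i)}=\overline{u_i}\qquad(i\in[n]).
\]
In the same way, each element $\gamma$ of the automorphism group $\Gamma$ of $(a,B)$ acts on $\C^k$ by a real orthogonal matrix, with $\gamma u_i=u_{\gamma(i)}$. These matrices act diagonally on tensors. Let $T_l$ be the space of $\Gamma$-invariant tensors in $(\C^k)^{\otimes l}$.

\begin{lemma}\label{lem:J}
If $p$ is real valued, then $M_{p,l}$ is positive semidefinite if and only if $J$ fixes every element of $T_l$.
\end{lemma}
\begin{proof}
For an $l$-fragment $F$ let $t_F=\sum_\bi Z_F(\bi)\,u_{i_1}\otimes\cdots\otimes u_{i_l}\in T_l$. Then $p(F*H)=(t_F,t_H)$.

We claim that the $t_F$ span $T_l$ (compare Draisma and Regts \cite{DR}). The functions $Z_F(\bi)/\prod_sa_{i_s}$ in the theorem of Cai and Govorov include $1$, are closed under products, and separate the $\Gamma$-orbits on $[n]^l$. So the $Z_F$ span the $\Gamma$-invariant functions on $[n]^l$. The map $Z\mapsto\sum_\bi Z(\bi)u_{i_1}\otimes\cdots\otimes u_{i_l}$ is equivariant and surjective, so averaging over $\Gamma$ proves the claim.

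From $Z_F(\tau\bi)=\overline{Z_F(\bi)}$ we get $Jt_F=\overline{t_F}$. As $\Gamma$ acts by real matrices, $T_l$ is closed under conjugation. So $J$ maps $T_l$ to itself, and $p(F*H)=\la Jt_F,t_H\ra$. Hence $M_{p,l}$ is positive semidefinite if and only if the unitary operator $J$ is positive semidefinite on $T_l$, which means that it is the identity there.
\end{proof}

We will use twice that a multiset of $m$ vectors $x_i$ is determined by the sums $\sum_ix_i^{\otimes j}$ for $j\leq m$. To see this, apply Newton's identities to a linear functional that separates the vectors of two such multisets.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Assume (ii), and write $u_i=r_i+\im b_i$ with $r_i,b_i\in\R^k$. Let $O$ be a $\Gamma$-orbit in $[n]$. Form a tensor product in which each factor is $r_i$ or $b_i$, and sum it over $i\in O$. The result is $\Gamma$-invariant. So by Lemma \ref{lem:J},
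\begin{equation}\label{eq:moments}
\sum_{i\in O}f(r_i,b_i)=\sum_{i\in O}f(Jr_i,Jb_i)\qquad\text{for all polynomials $f$ of degree at most }\ell(n).
\end{equation}
If every orbit has at most $\ell(n)$ elements, it follows that $J$ maps each set $\{u_i\mid i\in O\}$ onto itself. Then $\overline{u_i}=Ju_{\tau(i)}=u_{\sigma(i)}$, for some $\sigma(i)$ in the orbit of $\tau(i)$. Hence $a_{\sigma(i)}=a_{\tau(i)}=\overline{a_i}$, and $\sigma$ is a reflection by Lemma \ref{lem:takagi}.

Otherwise $n$ is even, $\ell(n)=n-1$, and $\Gamma$ is transitive. Then $a$ is constant, and so it is real.

Suppose that $n=2$. Then $\tau\in S_2=\Gamma$, so $B=\left(\begin{smallmatrix}x&y\\y&x\end{smallmatrix}\right)$ is real. The value of $p$ on a single edge is $2a_1^2(x+y)$, and it is a diagonal entry of $M_{p,1}$. So $x+y\geq0$. The identity is a reflection if $x\geq y$, and the transposition is one if $y\geq x$.

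Now let $n\geq4$. It is enough to show that $\{u_1,\ldots,u_n\}$ is closed under conjugation. By transitivity, the $r_i$ all have the same norm and take $c$ distinct values, each $m$ times, where $cm=n$. Fix one value $r$. Some product $q$ of $e$ affine functions equals $1$ at $r$ and vanishes at the other values, where
\[
e=c-1\ \text{ if }c\leq2,\qquad e=c-2\ \text{ if }c\geq3.
\]
Indeed, three points on a sphere are not collinear, so for $c\geq3$ one factor can take care of two values. The vectors $Ju_i$ are the vectors $\overline{u_i}$ in some order. Apply \eqref{eq:moments} to $q$ times a monomial in the imaginary part. This gives
\begin{equation}\label{eq:class}
\sum_{i:\,r_i=r}b_i^{\otimes j}=\sum_{i:\,r_i=r}(-b_i)^{\otimes j}
\end{equation}
for $j\leq n-1-e$. For even $j$ the identity is trivial. These cases cover all $j\leq m$:
\begin{itemize}
\item if $c=1$, then $n-1-e=m-1$ and $m=n$ is even;
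\item if $c=2$, then $m\geq2$ and $n-1-e=2m-2\geq m$;
\item if $c\geq3$, then $n-1-e-m=(c-1)(m-1)\geq0$.
\end{itemize}
So by \eqref{eq:class} the set $\{b_i\mid r_i=r\}$ is symmetric about the origin. As $r$ was arbitrary, this proves (iii).

It remains to prove sharpness. Let $m=\ell(n)$, let all $a_i$ be $1$, and let $B_{ij}=-\cos(2\pi(i-j)/m)$ for $i,j\in[m]$. If $n=m+1$, add a zero row and column. For $m=1$, the matrix $M_{p,0}$ is positive semidefinite and $p$ equals $-1$ on a single edge, so we are done. For $m\geq3$ we can take
\[
u_j=\im\big(\cos(2\pi j/m),\sin(2\pi j/m)\big)^T\qquad(j\in[m]),
\]
together with $u_n=0$ if $n=m+1$, and $J=-I$. Then $J$ fixes all tensors of even order. The group $\Gamma$ contains the rotation by $2\pi/m$. Its eigenvalues on tensors of odd order $l<m$ are $\exp(2\pi\im s/m)$ with $s$ odd and $|s|<m$, so $T_l=0$. By Lemma \ref{lem:J}, $M_{p,l}$ is positive semidefinite for all $l<m$. Since $m$ is odd, $\overline{u_1}=-u_1$ is not among the $u_j$. So there is no reflection, and $M_{p,m}$ is not positive semidefinite.
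\end{proof}

\section{Proofs of Theorems \ref{thm:general} and \ref{thm:limits}}\label{sec:infinite}
The main step is Lemma \ref{lem:positive}, which extracts from edge-reflection positivity a separate inequality for each product of cumulant kernels.

\subsection{Spectral coordinates}\label{sec:spectral}
Write $K_m(x,y)=\sum_{j\in I_m}\lambda_jf_j(x)f_j(y)$ in $L^2(\mu^2)$, with $\lambda_j\neq0$ and $(f_j)_{j\in I_m}$ real and orthonormal. Each $f_j$ is bounded. Let $I$ be the disjoint union of the $I_m$, let $\Phi=(f_j)_{j\in I}:\Omega\to\R^I$, and let $\nu$ be the image of $\mu$ under $\Phi$. Then $\nu$ has compact support.

The kernels $K'_m(\xi,\eta)=\sum_{j\in I_m}\lambda_j\xi_j\eta_j$ are the cumulant kernels of a model $\W'$ on $(\R^I,\nu)$, and $W_m(x,y)=W'_m(\Phi x,\Phi y)$ almost everywhere. In particular $p_{\W'}=p_\W$, and $\W'$ has weights in $[-d,d]$ if $\W$ does. For almost all $x$ we have $K_m(x,\cdot)=\sum_{j\in I_m}\lambda_jf_j(x)f_j$ for all $m$. So, outside a null set, two points have the same rows in all $W_m$ if and only if they have the same image under $\Phi$. Applied to $\W'$, this shows that $\W'$ is twin free. If $\W$ is itself twin free, then $\Phi$ is injective outside a null set, and hence an isomorphism of standard probability spaces. For a single kernel, removing twins is standard; see \cite{BCL,L}.

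\begin{lemma}\label{lem:g}
Let $\sigma$ be a reflection of $\W$ and put $g_j=\sqrt{\lambda_j}\,f_j$. Then, almost everywhere, $g_j\circ\sigma=\overline{g_j}$ and $\sum_{j\in I_m}|g_j|^2\leq\|K_m\|_\infty$.
\end{lemma}
\begin{proof}
The operator $Sf=f\circ\sigma$ is unitary and $SK_m$ is positive semidefinite, so $SK_m=|K_m|$. Applying this to $f_j$ gives $Sf_j=\operatorname{sgn}(\lambda_j)f_j$, which is the first assertion. For any set $Y$ of positive measure,
\[
\sum_{j\in I_m}|\lambda_j|\Big(\frac1{\mu(Y)}\int_Yf_j\Big)^2=\frac1{\mu(Y)^2}\int_{Y\times Y}K_m(\sigma x,y)\,dx\,dy\leq\|K_m\|_\infty .
\]
A function into $\R^s$ whose averages all lie in a closed ball takes almost all its values in that ball. Apply this to finite subfamilies of $(|\lambda_j|^{1/2}f_j)_{j\in I_m}$.
\end{proof}

\subsection{Separating the cumulants}
For a finite set $S$, an \emph{$S$-labeled graph} is a graph in which distinct, pairwise nonadjacent vertices are labeled by the elements of $S$. Integrating in \eqref{eq:pW} over the unlabeled vertices only, we obtain a bounded function on $\Omega^S$. Let $\mathcal A_S$ be the real span of these functions. Since labeled vertices are nonadjacent, gluing along them multiplies the functions. So $\mathcal A_S$ is an algebra, and it contains $1$. For a single kernel these algebras are studied in \cite{LSa}.

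Call a function on $\Omega^S$ \emph{definable} if it is measurable for the $\sigma$-algebra generated by $\mathcal A_S$ and the null sets. An algebra of bounded functions containing $1$ is dense in $L^1$ of the $\sigma$-algebra that it generates. So the integrable definable functions form the $L^1$-closure of $\mathcal A_S$.

Definability is preserved by Borel operations, by limits, and by permuting variables or adding dummy ones. It is also preserved by integrating out a variable of an integrable or nonnegative function: on $\mathcal A_S$ this amounts to forgetting a label, and the general case follows by approximation. In particular, operator products of definable kernels are definable.

Each $W_m$ is definable. Indeed, let $T$ be its operator and let $c>\|T\|^2$. The operator powers $T^j$ with $j\geq2$ come from paths with $m$-fold edges and labeled ends. The operators $T-T(1-T^2/c)^s$ are linear combinations of these powers, and they converge to $T$ in Hilbert--Schmidt norm. By \eqref{eq:cumulant}, each $K_m$ is definable too.

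The next lemma gives an approximate version of the contractors of Lov\'asz and Szegedy \cite{LSc}. Fix $l$ and put
\[
\dist(x,y)^2=\sum_{m\leq l}\int\big(W_m(x,z)-W_m(y,z)\big)^2dz.
\]

\begin{lemma}\label{lem:contractor}
For every $\varepsilon>0$ there is a definable symmetric function $C\geq0$ on $\Omega^2$ such that $\int C(x,y)\,dy=1$ for almost all $x$, and $C(x,y)=0$ whenever $\dist(x,y)\geq2\varepsilon$.
\end{lemma}
\begin{proof}
Let $\chi(x,z)$ be the indicator of $\dist(x,z)<\varepsilon$, and let $D(x)=\int\chi(x,z)\,dz$. Since $L^2(\mu)$ is separable, $D>0$ almost everywhere. Put $R(x,z)=\chi(x,z)/D(x)$ and $\rho(z)=\int R(x,z)\,dx$. Then $\rho\geq D$ and $\int\rho=1$, so $0<\rho<\infty$ almost everywhere. Take
\[
C(x,y)=\int\frac{R(x,z)R(y,z)}{\rho(z)}\,dz .
\]
Then $\int C(x,y)\,dy=\int R(x,z)\,dz=1$. The remaining properties follow from the triangle inequality and the closure rules above.
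\end{proof}

\begin{lemma}\label{lem:positive}
Let $\pi\in\Pi_l$ and suppose that $M_{p_\W,l}$ is positive semidefinite. Then every bounded real definable function $\varphi$ on $\Omega^\pi$ satisfies
\[
\iint\varphi(z)\varphi(w)\prod_{e\in\pi}K_{|e|}(z_e,w_e)\,dz\,dw\geq0 .
\]
\end{lemma}
\begin{proof}
For $\alpha,\beta\in\Pi_l$ and integrable functions $\psi$ on $\Omega^\alpha$ and $\psi'$ on $\Omega^\beta$, put
\[
Q_{\alpha\beta}(\psi,\psi')=\iint\psi(x)\psi'(y)\prod_{b\in\alpha,\,c\in\beta}W_{|b\cap c|}(x_b,y_c)\,dx\,dy .
\]
An $\alpha$-labeled graph becomes an $l$-fragment when half edge $s$ is attached to the vertex whose label contains $s$. If $\psi$ and $\psi'$ come from labeled graphs $F$ and $H$, then $Q_{\alpha\beta}(\psi,\psi')=p_\W(F*H)$. As $Q_{\alpha\beta}$ is continuous on $L^1\times L^1$, we conclude that
\begin{equation}\label{eq:Q}
\sum_{\alpha,\beta}Q_{\alpha\beta}(\psi_\alpha,\psi_\beta)\geq0
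\end{equation}
for every family $(\psi_\alpha)$ of real integrable definable functions.

For a set $b$ contained in a block of $\pi$, denote that block by $\hat b$. Let $\mob$ be the M\"obius function of $\Pi_l$, and let $C$ be as in Lemma \ref{lem:contractor}. For $\alpha\leq\pi$ take
\[
\psi_\alpha(x)=\mob(\alpha,\pi)\int_{\Omega^\pi}\varphi(z)\prod_{b\in\alpha}C(z_{\hat b},x_b)\,dz,
\]
and let $\psi_\alpha=0$ otherwise. For $\alpha,\beta\leq\pi$ we then have
\[
Q_{\alpha\beta}(\psi_\alpha,\psi_\beta)=\mob(\alpha,\pi)\mob(\beta,\pi)\;\mathbb E\Big[\varphi(z)\varphi(w)\prod_{b\in\alpha,\,c\in\beta}W_{|b\cap c|}(x_b,y_c)\Big],
\]
where $(z,x)$ has density $\prod_bC(z_{\hat b},x_b)$ and $(w,y)$ is independent of it, with density $\prod_cC(w_{\hat c},y_c)$. Both $z$ and $w$ have law $\mu^\pi$. Each $x_b$ and $y_c$ has law $\mu$, because $C$ is symmetric. Replace first $x_b$ by $z_{\hat b}$ and then $y_c$ by $w_{\hat c}$. Each time the other argument is independent of the pair concerned and has law $\mu$. Hence
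\[
\mathbb E\big|W_m(x_b,y_c)-W_m(z_{\hat b},w_{\hat c})\big|\leq\mathbb E\dist(x_b,z_{\hat b})+\mathbb E\dist(y_c,w_{\hat c})\leq4\varepsilon\qquad(m\leq l).
\]
All factors are bounded, and $\hat b=\hat c$ whenever $b$ meets $c$. So letting $\varepsilon\to0$ in \eqref{eq:Q} gives $\iint\varphi(z)\varphi(w)L(z,w)\,dz\,dw\geq0$, where
\[
L(z,w)=\sum_{\alpha,\beta\leq\pi}\mob(\alpha,\pi)\mob(\beta,\pi)\prod_{e\in\alpha\wedge\beta}W_{|e|}(z_{\hat e},w_{\hat e}).
\]
By \eqref{eq:cumulant}, the last product equals $\sum_{\theta\leq\alpha\wedge\beta}\prod_{e\in\theta}K_{|e|}(z_{\hat e},w_{\hat e})$. The total coefficient of $\theta$ in $L$ is $\big(\sum_{\theta\leq\alpha\leq\pi}\mob(\alpha,\pi)\big)^2$. This is $1$ for $\theta=\pi$ and $0$ otherwise, which proves the lemma.
\end{proof}

\subsection{Completing the proofs}
\begin{proof}[Proof of Theorem \ref{thm:general}]
Positive semidefiniteness passes to pointwise limits, so (i) implies (ii).

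Assume (ii). We claim that
\begin{equation}\label{eq:vanish}
\int f_{j_1}\cdots f_{j_r}=0\qquad\text{whenever }\lambda_{j_1}\cdots\lambda_{j_r}<0 .
\end{equation}
Let $j_s\in I_{m_s}$, and let $P_s$ be the kernel of the orthogonal projection onto the $\lambda_{j_s}$-eigenspace of $K_{m_s}$. It is bounded. Since $\lambda_{j_s}$ is an isolated nonzero point of the spectrum, $P_s$ is a Hilbert--Schmidt limit of polynomials without constant term in the operator $K_{m_s}$. So $P_s$ is definable, and so is the bounded function
\[
\varphi(x_1,\ldots,x_r)=\int\prod_{s=1}^rP_s(z,x_s)\,dz.
\]
The operator $K_{m_1}\otimes\cdots\otimes K_{m_r}$ multiplies $\varphi$ by the negative number $\lambda_{j_1}\cdots\lambda_{j_r}$. Lemma \ref{lem:positive}, for a partition with block sizes $m_1,\ldots,m_r$, therefore forces $\varphi=0$. Taking the inner product with $f_{j_1}\otimes\cdots\otimes f_{j_r}$ gives \eqref{eq:vanish}.

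Define an involution $\sigma$ of $\R^I$ by $(\sigma\xi)_j=\operatorname{sgn}(\lambda_j)\xi_j$. By \eqref{eq:vanish}, $\nu$ and its image under $\sigma$ have the same moments. Both have compact support, so they are equal by the Stone--Weierstrass theorem. Moreover $K'_m(\sigma\xi,\eta)=\sum_{j\in I_m}|\lambda_j|\xi_j\eta_j$ is positive semidefinite. So $\sigma$ is a reflection of $\W'$. As $\Phi$ is an isomorphism, (iii) follows.

Assume (iii). By Lemma \ref{lem:g}, the series $K_m(x,y)=\sum_{j\in I_m}g_j(x)g_j(y)$ converges boundedly almost everywhere. So $p_\W$ is a pointwise limit of partition functions of models in which only finitely many $j\in I$ are kept. Since there are only countably many graphs, we may assume that $I$ is finite.

We define an edge-coloring model $h^N$ with color set $I\times[N]$. For $x\in\Omega$ and a multiset $c$ of colors, let $\omega_x(c)=N^{-1/2}g_j(x)$ if, for some $m$, $c$ consists of $m$ copies of one color $(j,s)$ with $j\in I_m$. Let $\omega_x(c)=0$ otherwise. Put
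\[
h^N(\{c_1,\ldots,c_r\})=\int\sum_{\pi\in\Pi_r}\prod_{b\in\pi}\omega_x(\{c_i\mid i\in b\})\,dx .
\]
Substituting $\sigma x$ for $x$ shows that $h^N$ is real.

In the expansion of $p_{h^N}(G)$, we choose at each vertex $v$ a point $x_v$ and a partition of $\delta(v)$. Splitting $v$ into one node for each block gives a loopless graph $G'$ with the same edges as $G$. A coloring contributes only if each component of $G'$ is $m$-regular for some $m$ and has a single color $(j,s)$ with $j\in I_m$. After summing over $s$, a component with $r\geq2$ nodes carries a factor $N^{1-r/2}$. So as $N\to\infty$, the only splittings that survive are those in which every component consists of parallel edges between two nodes. These correspond bijectively to the ways of partitioning each class of parallel edges of $G$. A block of $m$ edges between $u$ and $v$ contributes $\sum_{j\in I_m}g_j(x_u)g_j(x_v)=K_m(x_u,x_v)$. By \eqref{eq:cumulant}, $p_{h^N}(G)\to p_\W(G)$. This proves (i).
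\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
The partition function of a real Hilbert model is the limit of those of its restrictions to finitely many colors. So (i) implies (ii).

Assume (ii). By Theorem \ref{thm:general} there is a reflection $\sigma$, and we only have to show that $K_m=0$ for $m\geq2$. Let $g^m(x)=(g_j(x))_{j\in I_m}\in\ell^2(I_m)$. By Lemma \ref{lem:g}, $K_m(\sigma x,y)=\la g^m(x),g^m(y)\ra$ almost everywhere.

Let $\mathcal K\subset\R^{\N}$ be the set of cumulant sequences of probability measures on $[-d,d]$. It is compact, being a continuous image of the space of these measures. Almost every $x$ has the following two properties. First, $(\la g^m(x),g^m(y)\ra)_m\in\mathcal K$ for almost all $y$. Second, $(g^m(x))_m$ lies in the support of the law of $(g^m)_m$ on the separable metrizable space $\prod_m\ell^2(I_m)$. For such $x$ we can let $(g^m(y))_m$ tend to $(g^m(x))_m$. It follows that the numbers $\kappa_m=\|g^m(x)\|^2\geq0$ are the cumulants of a random variable $Y$ with $|Y|\leq d$.

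The function $\log\mathbb E\,e^{tY}$ is analytic at every real $t$, and its Taylor series $\sum_m\kappa_mt^m/m!$ has nonnegative coefficients. By Pringsheim's theorem, such a series has a singularity at its radius of convergence if that radius is finite. So the series converges everywhere, and
\[
\kappa_mt^m/m!\leq\log\mathbb E\,e^{tY}\leq dt\qquad\text{for all }t>0.
\]
Hence $\kappa_m=0$ for $m\geq2$, which proves (iii).

Finally, assume (iii). Then $\sigma$ is a reflection. By Lemma \ref{lem:g}, the tensors $h_r=\int g^1(x)^{\otimes r}dx$ are real and lie in $\ell^2(I_1^r)$. Since $\sum_{j\in I_1}|g_j(x)g_j(y)|\leq\|W_1\|_\infty$ almost everywhere, Fubini's theorem gives
\[
p_h(G)=\int\prod_{uv\in E(G)}\sum_{j\in I_1}g_j(x_u)g_j(x_v)\,dx=p_\W(G).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCL} C. Borgs, J. Chayes, L. Lov\'asz, Moments of two-variable functions and the uniqueness of graph limits, {\sl Geometric and Functional Analysis} {\bf 19} (2010) 1597--1619.
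\bibitem{CG} J.-Y. Cai, A. Govorov, On a theorem of Lov\'asz that $\hom(\cdot,H)$ determines the isomorphism type of $H$, {\sl ACM Transactions on Computation Theory} {\bf 13} (2021); arXiv:1909.03693.
\bibitem{CY} J.-Y. Cai, B. Young, Vanishing signatures, orbit closure, and the converse of the Holant theorem, arXiv:2509.10991.
\bibitem{DR} J. Draisma, G. Regts, Tensor invariants for certain subgroups of the orthogonal group, {\sl Journal of Algebraic Combinatorics} {\bf 38} (2013) 393--405.
\bibitem{FLS} M. Freedman, L. Lov\'asz, A. Schrijver, Reflection positivity, rank connectivity, and homomorphism of graphs, {\sl Journal of the American Mathematical Society} {\bf 20} (2007) 37--51.
\bibitem{HJ} P. de la Harpe, V.F.R. Jones, Graph invariants related to statistical mechanical models: examples and problems, {\sl Journal of Combinatorial Theory, Series B} {\bf 57} (1993) 207--227.
\bibitem{HoJ} R.A. Horn, C.R. Johnson, {\sl Matrix Analysis}, second edition, Cambridge University Press, 2013.
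\bibitem{Lr} L. Lov\'asz, The rank of connection matrices and the dimension of graph algebras, {\sl European Journal of Combinatorics} {\bf 27} (2006) 962--970.
\bibitem{L} L. Lov\'asz, {\sl Large Networks and Graph Limits}, American Mathematical Society, 2012.
\bibitem{LSl} L. Lov\'asz, B. Szegedy, Limits of dense graph sequences, {\sl Journal of Combinatorial Theory, Series B} {\bf 96} (2006) 933--957.
\bibitem{LSc} L. Lov\'asz, B. Szegedy, Contractors and connectors of graph algebras, {\sl Journal of Graph Theory} {\bf 60} (2009) 11--30.
\bibitem{LSm} L. Lov\'asz, B. Szegedy, The graph theoretic moment problem, arXiv:1010.5159.
\bibitem{LSa} L. Lov\'asz, B. Szegedy, The automorphism group of a graphon, arXiv:1406.4958.
\bibitem{R} G. Regts, Edge-reflection positivity and weighted graph homomorphisms, {\sl Journal of Combinatorial Theory, Series A} {\bf 129} (2015) 80--92; numbering as in arXiv:1302.6497.
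\bibitem{RS} G. Regts, A. Schrijver, Compact orbit spaces in Hilbert spaces and limits of edge-colouring models, arXiv:1210.2204.
\bibitem{Sz} B. Szegedy, Edge coloring models and reflection positivity, {\sl Journal of the American Mathematical Society} {\bf 20} (2007) 969--988.
\bibitem{Wh} W. Whistler, Mixed partition functions are exactly the graph parameters of exponentially bounded edge-connection rank, arXiv:2607.27198.
\end{thebibliography}

\end{document}
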